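\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hF}{h_{\mathrm{Fal}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

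\title{Integrality in Isogeny Classes of Elliptic Curves:\\ $S$-units and Polynomial Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $j_0$ and $j$ be the $j$-invariants of two elliptic curves over $\bar\Q$ without complex multiplication, linked by a cyclic isogeny of degree $N$. Let $\alpha$ be a singular modulus. We bound $N$ by a polynomial in the degree of $j_0$, the height of $j_0$ and the largest prime dividing $j-\alpha$. The polynomial is effective and independent of $\alpha$. In particular, the isogeny class of $j_0$ contains only finitely many $j$ that differ from some singular modulus by an $S$-unit. For an arbitrary algebraic number $\alpha$ we show that $j-\alpha$ can be an $S$-unit for only $O(\log^*X)$ values $N\le X$.
\end{abstract}

\section{Introduction}

Let $p$ be a prime or $\infty$. We write $v\mid p$ if $|\cdot|_v$ is an absolute value on $\bar\Q$ that extends the usual absolute value $|\cdot|_p$ of $\Q$. For a non-zero element $\beta$ of a number field $F$ put
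\[
h_p(\beta)=\frac1{[F:\Q]}\sum_{\sigma\colon F\to\C_p}\log^+\frac1{|\sigma(\beta)|_p},
\qquad
h_p^*(\beta)=\max_{v\mid p}\,\log^+\frac1{|\beta|_v},
\]
where $\C_\infty=\C$. We say that a prime $p$ \emph{divides} $\beta$ if $h_p(\beta)>0$. Let $P(\beta)$ be the largest such prime, and $P(\beta)=2$ if there is none. The absolute logarithmic height is invariant under inversion, so
\begin{equation}\label{eq:height}
h(\beta)=h_\infty(\beta)+\sum_{p\le P(\beta)}h_p(\beta).
\end{equation}
If $S$ is a finite set of primes, then no prime outside $S$ divides an $S$-unit.

Throughout, $j_0\in\bar\Q$ is the $j$-invariant of an elliptic curve without complex multiplication, and
\[
K=\Q(j_0),\qquad H=2[K:\Q]\max\{1,h(j_0)\}.
\]
We call $j$ \emph{$N$-isogenous} to $j_0$ if the corresponding curves are linked by a cyclic isogeny of degree $N$. Then $N$ is the least degree of an isogeny between them.

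Habegger \cite{Hab} proved that only finitely many singular moduli are units, and Bilu, Habegger and K\"uhne \cite{BHK} proved that none is. Herrero, Menares and Rivera-Letelier \cite{HMR} extended Habegger's theorem to $S$-units. Isogeny classes were treated by Schmid \cite{Sch}. He showed that for each singular modulus $\alpha$, only finitely many $j$ isogenous to $j_0$ make $j-\alpha$ a unit. His bound for $N$ is exponential in a power of $H$ and in a power of the discriminant of $\alpha$. We prove the following.

\begin{theorem}\label{thm:main}
There is an effective absolute constant $c$ with the following property. Let $\alpha$ be a singular modulus, or let $\alpha=j_0$. If $j\ne\alpha$ is $N$-isogenous to $j_0$, then
\[
N\le\bigl(H\cdot P(j-\alpha)\bigr)^{c}.
\]
\end{theorem}

\begin{cor}
Let $S$ be a finite set of primes. Only finitely many $j$ isogenous to $j_0$ have the property that $j-\alpha$ is an $S$-unit for some singular modulus $\alpha$.
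\end{cor}

Thus $S$-units are allowed, the bound is uniform in $\alpha$, and it is polynomial in $H$. The dependence on $H$ is best possible apart from the value of $c$. Indeed, take $\alpha=0$, $j=1$ and any $j_0$ that is $N$-isogenous to $1$. Then $j-\alpha$ is a unit and $H\le N^{1+o(1)}$.

One expects finiteness for every algebraic $\alpha$. We have not proved this in full, but we can show that exceptions are extremely rare. Let $\log^*X$ be the number of times that $\log$ must be applied to $X$ to reach a value at most $1$.

\begin{theorem}\label{thm:general}
Let $\alpha\in\bar\Q$ and let $S$ be a finite set of primes. Let $\mathcal J$ be the set of $j\ne\alpha$ isogenous to $j_0$ such that no prime outside $S$ divides $j-\alpha$.
\begin{enumerate}
\item The set $\mathcal J$ is finite, with an effective bound for the isogeny degrees, if $\alpha$ is a singular modulus or is isogenous to $j_0$. The same holds if there are two primes outside $S$, each lying below a place at which both $j_0$ and $\alpha$ have supersingular reduction.
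\item In all cases, for $X\ge3$, the elements of $\mathcal J$ with isogeny degree $N\le X$ form $O_{j_0,\alpha,S}(\log^*X)$ conjugacy classes over $K(\alpha)$.
\end{enumerate}
\end{theorem}

For general $\alpha$, the local terms in \eqref{eq:height} with $\beta=j-\alpha$ were studied by Charles \cite{Cha} and recently by C.~David, Fu and Wang \cite{DFW}. They bound them for suitably chosen $N$. From Charles we take the use of homomorphisms modulo prime powers, and the observation that two good approximations to $\alpha$ produce an approximate endomorphism.

As in \cite{Hab,Sch}, we compare \eqref{eq:height} with a lower bound for the height. At each place we must know that few conjugates of $j$ are near $\alpha$, and that none is extremely near. Section~\ref{sec:count} proves the first statement, of which \cite{HMR} contains a qualitative version. Section~\ref{sec:dist} proves the second. At infinite places it follows, as in \cite{Hab,Sch}, from linear forms in elliptic logarithms. At a fixed finite place an estimate of this kind was put forward as a conjecture in \cite{HMR}. We need it with polynomial dependence on $p$ and $H$, and we include a full proof. The two theorems are deduced in Sections~\ref{sec:height} and~\ref{sec:translates}.

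The letter $c$ denotes effective absolute constants, which may change from line to line. Until Section~\ref{sec:translates}, the constants implied by $\ll$ are also effective and absolute. We write $\psi(n)=n\prod_{\ell\mid n}(1+1/\ell)$, with $\ell$ prime, and $\sigma_k(n)=\sum_{d\mid n}d^k$.

\section{Isogenous points in small discs}\label{sec:count}

Fix an elliptic curve $E_0/K$ with invariant $j_0$. For $x$ isogenous to $j_0$, let $\T_n(x)$ be the set of invariants $n$-isogenous to $x$. Since there is no complex multiplication, its elements correspond bijectively to the $\psi(n)$ cyclic subgroups of order $n$. We also write $\T_n$ for the Hecke operator that sums a function over the quotients by cyclic subgroups of order $n$.

Let $m\mid N$ and let $C_0\subset E_0$ be cyclic of order $m$. We call
\[
\Omega=\{\,j(E_0/C): C\supset C_0 \text{ cyclic of order } N\,\}
\]
a \emph{sector of type $(N,m)$}. The sectors of this type partition $\T_N(j_0)$, and
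\begin{equation}\label{eq:size}
\#\Omega=\psi(N)/\psi(m)\ge N/m .
\end{equation}
Galois orbits will turn out to be unions of sectors with small $m$. Counting in sectors keeps the index of the Galois image out of the exponent in Theorem~\ref{thm:main}.

\begin{lem}\label{lem:sector}
There are $\varepsilon_n\in\{0,\pm1\}$, and invariants $x_n$ of quotients of $E_0$ by subgroups of $C_0$, such that every function $f$ on the isogeny class satisfies
\[
\sum_{j\in\Omega}f(j)=\sum_{n\mid N/m}\varepsilon_n\,(\T_nf)(x_n).
\]
\end{lem}

\begin{proof}
The isogeny class is the restricted product of the trees of $\ell$-isogenies, and both $\Omega$ and the sets $\T_n(x)$ are product sets. So it suffices to treat one tree. If $\ell\nmid m$, the factor of $\Omega$ is a sphere around the base point. Otherwise let $(x,x')$ be the last edge of the path defined by $C_0$. The factor of $\Omega$ is then the set $\Omega_k(x,x')$ of vertices at distance $k=\ord_\ell(N/m)$ from $x'$ and at distance $k+1$ from $x$. As formal sums, $\Omega_0(x,x')=x'$ and $\Omega_k(x,x')=\T_{\ell^k}(x')-\Omega_{k-1}(x',x)$ for $k\ge1$. Now use induction on $k$.
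\end{proof}

We begin with $v\mid\infty$ and embed $\bar\Q$ in $\C$ accordingly. Klein's function identifies $Y=\SL_2(\Z)\backslash\mathbb H$ with $\C$. Let $d$ be the hyperbolic distance on $Y$, and let $\vol$ be the hyperbolic measure of total mass $1$. At $x\in\C$ the hyperbolic metric has density $\ll1+|x|^{-2/3}+|x-1728|^{-1/2}$. Integration along a segment gives
\begin{equation}\label{eq:metric}
d(x,y)\ll|x-y|^{1/3}\qquad\text{if }|x-y|\le1.
\end{equation}
Let $\tau_0$ be a point of the standard fundamental domain above $j_0$. The $q$-expansion gives $\im\tau_0\ll1+\log^+|j_0|\ll H$.

\begin{prop}\label{prop:arch}
Let $\Omega$ be a sector of type $(N,m)$. Let $Z\subset Y$ and $0<r\le1$, and let $Z_r$ be the $r$-neighbourhood of $Z$. Then
\begin{equation}\label{eq:archgeneral}
\#(\Omega\cap Z)\le\vol(Z_r)\,\#\Omega+c\,(mH)^{1/2}N^{2/3}\,r^{-1}\vol(Z_r)^{1/2}.
\end{equation}
In particular, for all $y\in\C$ and $0<\varepsilon\le1$,
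\begin{equation}\label{eq:archdisc}
\#\{j\in\Omega:|j-y|\le\varepsilon\}\ll\varepsilon^{2/3}\,\#\Omega+(mH)^{1/2}N^{2/3}.
\end{equation}
\end{prop}

\begin{proof}
We use the spectral method of \cite{COU}. On functions of mean zero in $L^2(Y)$, the sum over all subgroups of order $n$ has norm at most $\sigma_0(n)n^{1/2+7/64}$, by Kim and Sarnak \cite{KS}. By M\"obius inversion, $\T_n$ has norm $\ll n^{5/8}$ on these functions.

Let $A_r$ be the operator of averaging over hyperbolic discs of radius $r$ in $\mathbb H$. It commutes with $\T_n$. The disc around a point $\tau$ of the fundamental domain covers each point of $Y$ at most $c\im\tau$ times. Hence $|A_rf(\tau)|\ll r^{-1}(\im\tau)^{1/2}\|f\|_2$ by Cauchy--Schwarz. For the points $x_n$ of Lemma~\ref{lem:sector} we have $\im\tau\le m\im\tau_0\ll mH$.

Write the characteristic function of $Z_r$ as $\vol(Z_r)+f_0$, so that $\|f_0\|_2\le\vol(Z_r)^{1/2}$. The function $\vol(Z_r)+A_rf_0$ is non-negative and equals $1$ on $Z$. Sum it over $\Omega$ and apply Lemma~\ref{lem:sector} to $A_rf_0$. Since $\sum_{n\mid N}n^{5/8}\ll N^{2/3}$, this gives \eqref{eq:archgeneral}. For \eqref{eq:archdisc} take $r=\varepsilon^{1/3}$; then $\vol(Z_r)\ll r^2$ by \eqref{eq:metric}.
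\end{proof}

Now let $v\mid p$ be finite. The case of multiplicative reduction is easy.

\begin{lem}\label{lem:tate}
If $|j_0|_v>1$, then distinct $j,j'$ isogenous to $j_0$ satisfy $|j-j'|_v>p^{-1/(p-1)}\ge1/2$.
\end{lem}

\begin{proof}
Both have absolute value greater than $1$, so we may assume $|j|_v=|j'|_v$. Their Tate parameters $q,q'$ are multiplicatively dependent and have the same absolute value. So $q'/q$ is a root of unity other than $1$. As $q\mapsto1/j$ is an isometry, $|j-j'|_v=|j|_v\,|1-q'/q|_v>p^{-1/(p-1)}$.
\end{proof}

Suppose $|j_0|_v\le1$. We work over the ring of integers $R$ of a finite extension of the completed maximal unramified extension of $\Q_p$. We take $R$ so large that the curves under discussion have smooth models over $R$ and the torsion points under discussion are rational. A bar denotes the special fibre. For real $s>0$ put $\fa_s=\{x\in R:|x|_v\le p^{-s}\}$. We write $\Hom_s$ and $\End_s$ for homomorphisms and endomorphisms over $R/\fa_s$. For elliptic curves $E,E'$ over $R$ we shall use three standard facts.
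\begin{itemize}
\item[(A)] If $|j(E)-j(E')|_v\le p^{-12s}$, then $E$ and $E'$ are isomorphic over $R/\fa_s$. Indeed, let $\pi$ be a uniformizer. By \cite[Proposition~2.3]{GZ}, $2\ord_\pi(j(E)-j(E'))$ is the sum over $n\ge1$ of the number of isomorphisms modulo $\pi^n$, and each term is at most $24$.
\item[(B)] The map $\Hom_s(E,E')\to\Hom(\bar E,\bar E')$ is injective, and its image has $p$-power index \cite[Lemma~1.1.3]{Katz}.
\item[(C)] If $s>1/(p-1)$, then no non-zero torsion point of $E(R)$ vanishes modulo $\fa_s$ \cite[IV.3.2 and IV.6.1]{AEC}.
\end{itemize}

\begin{prop}\label{prop:finite}
Let $\Omega$ be a sector of type $(N,m)$. For all finite $v\mid p$, all $y\in\bar\Q$ and all $s\ge3/p$,
\[
\#\{j\in\Omega:|j-y|_v\le p^{-12s}\}\ll\frac{\min\{1,p^{(1-s)/3}\}}p\,\#\Omega+N^{4/5}.
\]
\end{prop}

\begin{proof}
Note that $s>1/(p-1)$. If $|j_0|_v>1$, the count is at most $1$ by Lemma~\ref{lem:tate}. So let $|j_0|_v\le1$. Every point of a disc is a centre, so we may assume that $y=j(E_y)$ lies in $\Omega$.

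By (A), each subgroup $C$ that is counted gives an element $\phi_C\in\Hom_s(E_0,E_y)$ of degree $N$. By (C), the group $C$ consists of the points of $E_0[N]$ whose reduction modulo $\fa_s$ is killed by $\phi_C$. So the $\phi_C$ are distinct, and by (B) the count is at most the number of isogenies $\bar E_0\to\bar E_y$ of degree $N$.

If $\bar E_0$ is ordinary, this is the number of representations of $N$ by a positive definite integral binary form. It is at most $6\sigma_0(N)\ll N^{4/5}$.

Let $\bar E_0$ be supersingular, and write $N=p^aN_1$ with $p\nmid N_1$. As $\bar E_0$ has only one subgroup scheme of order $p^a$, the count is at most $24\sigma_1(N_1)$. This suffices if $N_1\le N^{3/4}$, so assume $N_1>N^{3/4}$. Fixing the $p$-part $C_p$ of $C$ splits $\Omega$ into at most $2p^a$ sets $\Omega'$. Each is a sector for $E_0/C_p$ of type $(N_1,m_1)$, where $m_1$ is the prime-to-$p$ part of $m$. Since $p^aN_1^{2/3}\le N^{3/4}$, it is enough to prove
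\begin{equation}\label{eq:subsector}
\#\{j\in\Omega':|j-y|_v\le p^{-12s}\}\ll\frac{\min\{1,p^{(1-s)/3}\}}p\,\#\Omega'+N_1^{2/3}.
\end{equation}
Again we may assume $y\in\Omega'$.

The ring $\cO=\End(\bar E_y)$ is a maximal order in the quaternion algebra ramified at $p$ and $\infty$. Let $p^b$ be the index of $\cO'=\End_s(E_y)$ in $\cO$. We have $\cO_p=\Z_{p^2}\oplus\Z_{p^2}\Pi$ with $\Pi^2=p$ and $\Pi x=\bar x\Pi$. If $x$ generates $\Z_{p^2}$ over $\Z_p$, then $x\Pi-\Pi x$ is a uniformizer of $\cO_p$. So $p=(x\Pi-\Pi x)z$ with $z\in\cO_p$. The elements $p^bx$, $p^b\Pi$ and $p^bz$ lie in $\cO'_p$. The action on the Lie algebra is a ring homomorphism from $\cO'_p$ to the commutative ring $R/\fa_s$, and therefore it kills $p^{3b+1}$. Thus $b\ge(s-1)/3$.

Let $\mathcal C$ be the set of classes of locally free right $\cO'$-modules of rank one. Give the class of $I$ the weight $1/\#\operatorname{Aut}(I)\ge1/24$. By Eichler's mass formula \cite[Chapters~25 and~26]{Voi}, the total weight is
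\[
\mathfrak m=\frac{p-1}{24}\,[\cO_p^\times:\cO_p'^\times]\ge\frac{p-1}{24}(1-p^{-2})\,p^b\gg p\max\{1,p^{(s-1)/3}\}.
\]
The first inequality comes from comparing additive Haar measures.

The reduced norms of $\cO_p'^\times$ include all squares in $\Z_p^\times$. So the functions on $\mathcal C$ that factor through the reduced norm are spanned by at most four characters. By the Jacquet--Langlands correspondence \cite{JL}, the Hecke eigenvalues on their orthogonal complement are those of cusp forms of weight $2$ and $p$-power level. Let $\T_n$ also denote the Hecke operator on $\mathcal C$ attached to cyclic quotients of order $n$. For $p\nmid n$ it is self-adjoint, and by the Ramanujan bound in weight $2$ it has norm $\ll n^{5/8}$ on this complement. Orthogonal projection therefore splits the characteristic function $f$ of the free class as
\begin{equation}\label{eq:split}
f=f_1+f_0,\qquad \sup|f_1|\le4/\mathfrak m,\qquad\sup|\T_nf_0|\ll n^{5/8}\quad(p\nmid n).
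\end{equation}

Let $E$ be a quotient of $E_y$ by a subgroup of order prime to $p$, and put $I(E)=\Hom_s(E_y,E)$. The quotient map generates $I(E)\otimes\Z_p$ over $\cO'_p$. For $\ell\ne p$, (B) gives $I(E)\otimes\Z_\ell=\Hom(T_\ell E_y,T_\ell E)$. So $I(E)$ defines a class in $\mathcal C$. The same description shows that $E\mapsto I(E)$ commutes with $\T_n$ for $p\nmid n$. Indeed, on both sides $\T_n$ runs over the sublattices of $\prod_{\ell\ne p}T_\ell E$ with cyclic quotient of order $n$. If $j(E)$ is counted in \eqref{eq:subsector}, then $I(E)$ is free by (A). Now sum $f(I(E))$ over $\Omega'$, use \eqref{eq:split}, and apply Lemma~\ref{lem:sector} to $f_0$. This gives \eqref{eq:subsector}.
\end{proof}

\section{Bounding the distance}\label{sec:dist}

\begin{prop}\label{prop:sep}
Let $j\in\T_N(j_0)$. Let $y\ne j$ be either an element of $\T_{N'}(j_0)$ or a singular modulus of discriminant $-N'$. Then, for every prime $p$,
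\[
h_p^*(j-y)\le(pH)^c\log(2NN')\qquad\text{and}\qquad h_\infty^*(j-y)\le H^c\log(2NN').
\]
\end{prop}

The proof occupies this section. Most of the work concerns a finite $v\mid p$ with $|j_0|_v\le1$, which we fix for now. Let $E$ be a Legendre model of $E_0$ if $p\ne2$, and a Deuring model $y^2+axy+y=x^3$ if $p=2$. Its coefficients $a_1,\dots,a_6$ have height $\ll\max\{1,h(j_0)\}$ and lie in a field $K_1$ with $[K_1:K]\le12$. The model is integral and smooth at $v$ \cite[VII.5 and Appendix~A]{AEC}.

We say that $\phi\in\End(\bar E)$ \emph{lifts modulo $p^k$} if it lies in $\End_k(E)$. For an integer $k\ge1$ this does not depend on $R$, by the uniqueness of lifts and faithfully flat descent.

\begin{prop}\label{prop:lift}
If $\phi\in\End(\bar E)\setminus\Z$ lifts modulo $p^k$, then $k\le(pH)^c\log(2\deg\phi)$.
\end{prop}

\begin{proof}[Proof in the ordinary case]
Choose $R$ with ramification index $e\le[K_1:\Q]$. Let $q\in R$ be the Serre--Tate parameter of $E$. Let $u,u'\in\Z_p$ be the roots of the characteristic polynomial of $\phi$, and put $b=\ord_p(u-u')$. Then $p^{2b}\le4\deg\phi$, and we may assume $k>b$. By \cite[Theorem~2.1]{Katz} we have $q^{u-u'}\equiv1\pmod{p^k}$.

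We have $\ord_p(q-1)\ge1/e$. Also $\ord_p(x^p-1)\ge\min\{p\ord_p(x-1),\,1+\ord_p(x-1)\}$ for $x\in R$. Hence there is an $i$ with $p^i\le p^2e$ and $q^{p^i}\equiv1\pmod{p^2}$. Taking logarithms, we get $q^{p^i}\equiv1\pmod{p^{k-b}}$.

Let $E^{(n)}$ be the quotient of $E$ by the $p^n$-torsion of its formal group. It lifts the $n$-th Frobenius twist of $\bar E$ and has parameter $q^{p^n}$. So $E^{(i)}$ and $E^{(i+1)}$ are canonical lifts modulo $p^{k-b}$. Let $\sigma$ be an automorphism of $\bar\Q$ that preserves $v$ and induces $x\mapsto x^p$ on the residue field. Canonical lifting commutes with $\sigma$, and so
\[
\beta=j(E^{(i+1)})-\sigma\bigl(j(E^{(i)})\bigr)\qquad\text{satisfies}\qquad|\beta|_v\le p^{b-k}.
\]
If $\beta=0$, then $j(E^{(i+n)})=\sigma^n(j(E^{(i)}))$ for all $n$. For some $n\ge1$ the curve $E^{(i)}$ would then have a cyclic endomorphism of degree $p^n$, which is impossible. So $\beta\ne0$. Its degree and height are at most $(pH)^c$; for the height see \eqref{eq:faltings} below. Liouville's inequality gives $k-b\le(pH)^c$.
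\end{proof}

In the supersingular case we use an interpolation determinant in the sense of Laurent \cite{Lau}. As in the archimedean theory \cite{DH}, we add a factor $\Ga$, following Hirata-Kohno, and we expand in an algebraic parameter, following Chudnovsky. The role of the Schwarz lemma is played by a count of sections on a thickened curve in the special fibre.

Put $t=-x/y$. The formal logarithm of $E$ has the form
\[
\log_Et=\sum_{i\ge1}\gamma_i\,\frac{t^i}i,\qquad\gamma_1=1.
\]
Here $\gamma_i$ is a universal polynomial in $\Z[a_1,\dots,a_6]$ of degree less than $i$ \cite[IV.1]{AEC}. Its $\ell^1$-norm is at most $c^i$. This follows from Cauchy's inequalities, since the invariant differential is holomorphic for $|a_1|,\dots,|a_6|\le2$ and small $|t|$.

Let $1\le r\le4$ and $g=r+1$. For integers $b_1,\dots,b_r$ and an algebraic number $\lambda\notin\Q$, put
\[
\cL=b_1\log_Et_1+\dots+b_r\log_Et_r-\lambda\log_Et_0,\qquad\mathbf t=(t_0,\dots,t_r).
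\]

\begin{lem}\label{lem:zero}
There is an absolute integer $c_1\ge1$ with the following property. Let $U\ge1$ and $D\ge L=U^g$ be integers, and put $T=c_1UD$. Suppose that $\sum m_ib_i\ne0$ for all $(m_1,\dots,m_r)\in\Z^r$ with $0<\sum m_i^2\le c_1L$. Then the $(UD)^g$ series
\begin{equation}\label{eq:series}
t_0^{i_0}\cdots t_r^{i_r}\cL^a\qquad(0\le i_0,\dots,i_r<D,\quad0\le a<L)
\end{equation}
are linearly independent modulo $(\mathbf t)^T$.
\end{lem}

\begin{proof}
Let $G=\Ga\times E^g\subset\mathbb P^1\times(\mathbb P^2)^g$. Let $W\subset\Lie G$ be the graph of the linear form $w(z)=\sum_{i\ge1}b_iz_i-\lambda z_0$ on $\Lie E^g$. A linear dependence gives a form of multidegree $(L,D,\dots,D)$ that is not identically zero on $G$, but vanishes at the origin to order at least $T$ along $W$. Philippon's zero estimate \cite[Th\'eor\`eme~2.1]{Phi} then provides a connected algebraic subgroup $G'=V\times A\ne G$ with
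\[
T^{d'}L^{\dim V}D^{\dim A}\deg A\le c_0LD^g .
\]
Here $V$ is $0$ or $\Ga$, $A$ is an abelian subvariety of $E^g$, $d'$ is the codimension of $W\cap\Lie G'$ in $W$, and $c_0\ge1$ is absolute. Put $d=g-\dim A$ and take $c_1>c_0$.

If $V=\Ga$, then $d'=d\ge1$ and $(T/D)^d\le c_0$, which is false. If $V=0$ and $w$ is non-zero on $\Lie A$, then $d'=d+1$ and $T\le c_0L$, which is also false. So $V=0$, the form $w$ vanishes on $\Lie A$, and $d'=d$. The inequality becomes $(c_1U)^d\deg A\le c_0U^g$. Hence $A\ne0$ and $\deg A\le c_0L$.

Since $\End(E)=\Z$, the space $\Lie A$ is spanned by a primitive lattice $\Lambda\subset\Z^g$ of rank $n=\dim A$, and $\deg A=3^nn!\operatorname{covol}(\Lambda)^2$. By Minkowski's theorem, $\Lambda$ contains a vector $(m_0,\dots,m_r)\ne0$ with $\sum m_i^2\le\deg A$. This vector is killed by $w$. As $\lambda\notin\Q$, we get $m_0=0$ and $\sum_{i\ge1}m_ib_i=0$, against the hypothesis.
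\end{proof}

\begin{lem}\label{lem:det}
Let $0\le r\le4$, and let $\delta,B\ge2$ be integers. Let $e_1,\dots,e_r\in\End(\bar E)$ have degree at most $\delta$, and let $b_1,\dots,b_r$ be integers with $|b_i|\le B$. If $\phi=\sum b_ie_i$ is not in $\Z$ and lifts modulo $p^k$, then $k\le(H\delta)^c\log B$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being void. Let $g=r+1$, and let $c_2$ be a large absolute constant. Put
\begin{gather*}
\nu=\lceil(H\delta)^{c_2}\rceil,\qquad U=\delta\nu^g,\qquad L=U^g,\qquad D=L\lceil\log(\delta B)\rceil,\\
T=c_1UD,\qquad n=\nu UD,\qquad J=(UD)^g.
\end{gather*}
In particular $n>T$. The constants implied by $\ll$ below do not depend on $c_2$.

Suppose first that $\sum m_ib_i=0$ with $0<\sum m_i^2\le c_1L$, say with $m_r\ne0$. Then
\[
m_r\phi=\sum_{i<r}b_i(m_re_i-m_ie_r),
\]
and the endomorphisms in brackets have degree at most $2c_1L\delta\le(H\delta)^c$. The induction hypothesis, applied to $m_r\phi$, gives the result.

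So we may assume that the hypothesis of Lemma~\ref{lem:zero} holds. Since $2n\le(H\delta)^c\log B$, it suffices to derive a contradiction from $k\ge2n$.

\emph{The determinant.} Let $\lambda,\lambda'$ be the roots of the characteristic polynomial of $\phi$. They are imaginary quadratic integers of height $\ll\log(\delta B)$. Let $R$ be the ring of integers of the completed maximal unramified extension of $K_1(\lambda)_v$, and let $\pi$ be a uniformizer. Modulo $\pi^{2n}$, the lift of $\phi$ multiplies the invariant differential $\omega$ by a scalar $x$ with $(x-\lambda)(x-\lambda')\equiv0$. After exchanging the roots if necessary,
\begin{equation}\label{eq:eigen}
\phi^*\omega\equiv\lambda\omega\pmod{\pi^n}.
\end{equation}

Let $Q$ be the least common multiple of all products of at most $L$ positive integers with sum at most $T$. A prime power $q$ divides at most $\min\{L,T/q\}$ factors of such a product. The estimates of Chebyshev and Mertens give
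\[
\log Q\le\sum_{q=\ell^i\le T}\min\{L,T/q\}\log\ell\ll T\log(2L).
\]
Multiply each series \eqref{eq:series} by $Q$, and list its coefficients of total degree less than $T$ as a column. We obtain a matrix $\mathcal M$ with $J$ columns and entries in $R$. By Lemma~\ref{lem:zero} it has a non-zero $J\times J$ minor $\Theta$.

Each entry of $\mathcal M$ is an integer polynomial of degree at most $T$ in $a_1,\dots,a_6$ and at most $L$ in $\lambda$. Its $\ell^1$-norm is at most $Qc^T(gB)^L$. Since $\log J\ll T$ and $L\log(\delta B)\le T$, we get
\[
h(\Theta)\ll JT\bigl(\log(2L)+\max\{1,h(j_0)\}\bigr).
\]
Liouville's inequality $(\log2)\ord_\pi\Theta\le[K_1(\lambda):\Q]\,h(\Theta)$ now yields
\begin{equation}\label{eq:upper}
\ord_\pi\Theta\ll JTH\log(2L).
\end{equation}

\emph{A congruence for the columns.} Let $\varphi\in tR[[t]]$ reduce modulo $\pi^n$ to the expansion of the lift of $\phi$. Integrating \eqref{eq:eigen}, we find
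\[
\log_E\varphi(t)=\lambda\log_Et+\pi^n\eta(t),\qquad\eta(t)=\sum_{i\ge1}\eta_i\frac{t^i}i,\quad\eta_i\in R.
\]
Using the formal group law, put
\[
\Psi=[b_1](t_1)\oplus\dots\oplus[b_r](t_r)\ominus\varphi(t_0)\in(\mathbf t)R[[\mathbf t]].
\]
Then $\log_E\Psi=\cL-\pi^n\eta(t_0)$. For $a<L$, let $F_a\in R[X]$ be the part of $Q(\log_EX)^a$ of degree less than $T$. By the definition of $Q$, the series $Q\cL^{a-i}\eta(t_0)^i$ with $0\le i\le a$ have coefficients in $R$ in degrees less than $T$. The binomial formula gives, in these degrees,
\begin{equation}\label{eq:congruence}
Q\cL^a\equiv F_a(\Psi)\pmod{\pi^n}.
\end{equation}

\emph{The columns come from sections on a curve.} Consider $E^g$ as a scheme over $R$. Let $\Gamma$ be the curve in its special fibre parametrized by $x\mapsto(x,e_1x,\dots,e_rx)$. Let $\cI\subset\cO_{E^g}$ be the ideal of $\Gamma$, which contains $\pi$. Let $\Gamma_n$ be the subscheme defined by $\cI^n$. It is a scheme over $R/\pi^n$.

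Over $R/\pi^n$ we have the homomorphism
\[
E^g\longrightarrow E,\qquad(x_0,\dots,x_r)\longmapsto b_1x_1+\dots+b_rx_r-\phi(x_0).
\]
It vanishes on $\Gamma$. So it maps $\Gamma_n$ into the affine neighbourhood $Y\ne0$ of the origin, where $(X:Y:Z)$ are the projective coordinates on $E$. The pull-back of $t=-X/Y$ is therefore a regular function $\tilde\Psi$ on all of $\Gamma_n$, and its expansion at the origin is $\Psi$. Thus
\begin{equation}\label{eq:sections}
F_a(\tilde\Psi)\prod_{l=0}^r(-X_l)^{i_l}Y_l^{D-i_l}\qquad\text{lies in}\qquad\mathcal H=H^0\bigl(\Gamma_n,\cO(D,\dots,D)\bigr).
\end{equation}
In the completed local ring $R[[\mathbf t]]$ at the origin of the special fibre, we have
\[
\cI^n\subset(\pi,\mathbf t)^n\subset(\pi^{n-T})+(\mathbf t)^T.
\]
Dividing by $\prod Y_l^D$ and expanding gives an $R$-linear map $\mathcal H\to(R/\pi^{n-T})[\mathbf t]/(\mathbf t)^T$. By \eqref{eq:congruence}, it sends the sections \eqref{eq:sections} to the columns of $\mathcal M$. Hence the $R$-module spanned by these columns modulo $\pi^{n-T}$ has length at most that of $\mathcal H$.

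We now bound the length of $\mathcal H$. The curve $\Gamma$ is an abelian subvariety of the special fibre, so its conormal bundle there is trivial of rank $r$. The bundle $\cI/\cI^2$ is an extension of this one by the trivial line bundle generated by $\pi$. As $E^g$ and $\Gamma$ are regular, $\cI^i/\cI^{i+1}=\operatorname{Sym}^i(\cI/\cI^2)$. This is a successive extension of $\binom{i+r}r$ copies of $\cO_\Gamma$. Summing over $i<n$, we see that $\cO_{\Gamma_n}$ is a successive extension of $\binom{n+r}{g}\le n^g$ copies of $\cO_\Gamma$. On the elliptic curve $\Gamma$, the bundle $\cO(D,\dots,D)$ has degree $3D(1+\sum\deg e_i)\le3g\delta D$. By Riemann--Roch,
\[
\operatorname{length}\mathcal H\le3g\delta Dn^g=3g\,JUD.
\]

\emph{Conclusion.} Consider the square submatrix of $\mathcal M$ with determinant $\Theta$. Its image in $(R/\pi^{n-T})^J$ has length at most $3gJUD$. Its cokernel over $R$ has length $\ord_\pi\Theta$. Therefore
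\[
\ord_\pi\Theta\ge J(n-T)-3gJUD=JUD\,(\nu-c_1-3g).
\]
Comparison with \eqref{eq:upper} gives $\nu\ll H\log(2L)\ll H\log(\delta\nu)$. This is false when $c_2$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift} in the supersingular case]
With the degree form, $\End(\bar E)$ is a lattice of rank $4$, minimum $1$ and covolume $\ll p$. The elements of a Minkowski reduced basis therefore have degree $\ll p^2$, and the coordinates of $\phi$ in this basis are $\ll(\deg\phi)^{1/2}$. Apply Lemma~\ref{lem:det}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
First let $v\mid p$ be finite. By Lemma~\ref{lem:tate} we may assume $|j_0|_v\le1$. Let $k$ be the largest integer with $|j-y|_v\le p^{-12k}$. We may assume $k\ge2$. By (A) there is an isomorphism $\iota\colon E_j\to E_y$ modulo $p^k$ between curves with invariants $j$ and $y$. Let $f\colon E\to E_j$ be an isogeny of degree $N$.

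If $y$ is a singular modulus, choose $\theta\in\End(E_y)$ with $\theta^2=-N'$, and put $\phi=\hat f\iota^{-1}\theta\iota f$. Then $\phi^2=-N^2N'$, so $\phi\notin\Z$.

Otherwise let $f'\colon E\to E_y$ be an isogeny of degree $N'$, and put $\phi=\hat f'\iota f$. Suppose that $\phi$ is an integer $b$. Then $N'\iota f=bf'$ modulo $p^k$. By (C), the isogenies $N'f$ and $bf'$ have the same kernel in characteristic zero. This forces $j=y$, which is excluded.

In both cases $\phi\notin\Z$ lifts modulo $p^k$ and has degree at most $N^2N'$. Since $-\log|j-y|_v\le12(k+1)\log p$, Proposition~\ref{prop:lift} gives the first bound.

Now let $v\mid\infty$. By \eqref{eq:metric} it suffices to bound $\varepsilon=d(j,y)$ from below, and we may assume $\varepsilon\le1$. Choose an integer matrix $\gamma$ of determinant $N$ such that $\gamma\tau_0$ lies above $j$. Choose $\tau'$ above $y$ at distance $\varepsilon$ from $\gamma\tau_0$. We claim that there is a non-zero $F\in\Z[X]$ of degree at most $2$, with coefficients $\ll H^2NN'$, such that
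\begin{equation}\label{eq:quadratic}
|F(\tau_0)|\ll H^2NN'\varepsilon .
\end{equation}

If $y$ is a singular modulus, then $\gamma^{-1}\tau'$ is a root of an integer polynomial $F$ of discriminant $-N^2N'$. This root has imaginary part $\gg1$ and modulus $\ll H$, and it is within Euclidean distance $\ll H\varepsilon$ of $\tau_0$. The claim follows in this case.

Otherwise $\tau'=\gamma'\tau_0$ for an integer matrix $\gamma'$ of determinant $N'$. The integer matrix $N'\gamma'^{-1}\gamma=(g_{kl})$ has determinant $NN'$, and it is not scalar because $j\ne y$. It moves $\tau_0$ by the hyperbolic distance $\varepsilon$. So its entries are $\ll H(NN')^{1/2}$, and $|g_{21}\tau_0+g_{22}|\ll(NN')^{1/2}$. We can take $F=g_{21}X^2+(g_{22}-g_{11})X-g_{12}$.

Consider the model $y^2=4x^3-g_2x-g_3$ of $E_0$ with $g_2=g_3=27j_0/(j_0-1728)$. Let $\omega_1,\omega_2$ be a basis of its periods with $\omega_2/\omega_1=\tau_0$. The number $\omega_1^{12}(g_2^3-27g_3^2)$ is the modular discriminant at $\tau_0$, which is bounded. Hence $\log|\omega_1|\le cH$.

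We use the main theorem of S.~David and Hirata-Kohno \cite{DH}. Let $\Lambda\ne0$ be a linear form in $\omega_1,\omega_2$ with algebraic coefficients of height at most $\log B$, where $B\ge e$. Then $\log|\Lambda|\ge-C\log B$. Here $C$ is effective and polynomially bounded in $\im\tau_0$, the height of the model, and the degree of the field generated by $g_2,g_3$ and the coefficients. As $\tau_0$ is neither real nor quadratic, every $\xi$ of degree at most $2$ over $\Q$ satisfies
\[
\log|\tau_0-\xi|=\log|\omega_2-\xi\omega_1|-\log|\omega_1|\ge-H^c\max\{1,h(\xi)\}.
\]
Applying this to the roots of $F$, we get $\log|F(\tau_0)|\ge-H^c\log(2NN')$. The second bound now follows from \eqref{eq:quadratic}.
\end{proof}

\section{Bounding the height}\label{sec:height}

We first relate Galois orbits to sectors. Allowing an arbitrary abelian extension here is what makes the result uniform in the singular modulus.

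\begin{lem}\label{lem:galois}
Let $F/K$ be a finite extension. There is a positive integer $M\le([F:K]H)^c$ with the following property. Let $F'\supset K$ be a subfield of the maximal abelian extension of $F$, and let $j\in\T_N(j_0)$. Then the conjugates of $j$ over $F'$ form a union of sectors of type $(N,\gcd(N,M))$.
\end{lem}

\begin{proof}
Let $G\subset\GL_2(\hat\Z)$ be the image of $\Gal(\bar\Q/F)$ acting on the torsion of $E_0$. Lombardo's effective form of Serre's open image theorem \cite{Lom} bounds its index by a fixed polynomial in $[F:\Q]$ and the stable Faltings height of $E_0$. So the index is at most $([F:K]H)^c$.

Let $\Gamma(n)$ be the kernel of $\SL_2(\hat\Z)\to\SL_2(\Z/n\Z)$. The level of a congruence subgroup of the modular group is at most its index \cite{Sto}. Hence $\pm G\supset\Gamma(n)$ for some $n\le([F:K]H)^c$, which we may take divisible by $6$.

Define $u\in\hat\Z^\times$ by $u_\ell=1+\ell^{\ord_\ell n}$ for $\ell\mid n$, and $u_\ell=2$ otherwise. Taking commutators of $\operatorname{diag}(u,u^{-1})$ with the upper unipotent elements of $\Gamma(n)$, we obtain all upper unipotent elements of $\Gamma(4n^2)$. Their conjugates under $\SL_2(\hat\Z)$ generate $\Gamma(4n^2)$ topologically. The closed commutator subgroup of $\Gamma(n)$ is normal in $\SL_2(\hat\Z)$, so it contains $\Gamma(M)$ with $M=4n^2$.

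The image of $\Gal(\bar\Q/F')$ contains the closed commutator subgroup of $G$, which is also that of $\pm G$. So it contains $\Gamma(M)$. Finally, two cyclic subgroups of order $N$ lie in one $\Gamma(M)$-orbit exactly when they have the same subgroup of order $\gcd(N,M)$.
\end{proof}

Let $\hF(x)$ be the stable Faltings height of a curve with invariant $x$. If $x$ and $x'$ are linked by an isogeny of degree $n$, then
\begin{equation}\label{eq:faltings}
|\hF(x)-\hF(x')|\le\tfrac12\log n,\qquad-c\le h(x)-12\hF(x)\le6\log(1+h(x))+c.
\end{equation}
The first inequality is due to Faltings; for the second see \cite[Proposition~2.1]{Sil}. The next lemma is a version of the lower bounds in \cite{SU} and \cite[Section~3]{Sch}, with a loss that is only logarithmic in $H$. The proof is that of \cite{Sch}, applied at the base of a sector.

\begin{lem}\label{lem:lower}
If $j\in\T_N(j_0)$, then $h(j)\ge h(j_0)+5\log N-c\log H$.
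\end{lem}

\begin{proof}
By Lemma~\ref{lem:galois}, the conjugates of $j$ over $K$ contain a sector $\Omega$ of type $(N,m)$ with $m\le H^c$. Let $C_0$ be the subgroup that defines it. Put $x=j(E_0/C_0)$ and $n=N/m$, so that $\Omega\subset\T_n(x)$.

The function $\hF(x)+\frac12\log n-\hF(\,\cdot\,)$ is non-negative on $\T_n(x)$. By Autissier \cite[Corollaire~3.3]{Aut}, its mean is
\[
\sum_{\ell^a\,\|\,n}\frac{\ell^a-1}{\ell^{a-1}(\ell^2-1)}\log\ell\ll\log\log(3n).
\]
It is constant on $\Omega$, and $\psi(n)/\#\Omega\le\psi(n)/n\ll\log\log(3n)$ by \eqref{eq:size}. So its value at $j$ is $\ll(\log\log3N)^2$. Since $\hF(x)\ge\hF(j_0)-\frac12\log m$, we obtain
\[
\hF(j)\ge\hF(j_0)+\tfrac12\log N-\log m-c(\log\log3N)^2.
\]
Multiply by $12$ and use \eqref{eq:faltings}.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\alpha\in\bar\Q$ and $j\in\T_N(j_0)$ with $j\ne\alpha$. Suppose that the conjugates of $j$ over $K(\alpha)$ form a union of sectors of type $(N,m)$. Then, for every prime $p$,
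\[
h_p(j-\alpha)\ll\frac{\log p}p+\frac m{N^{1/5}}\,h_p^*(j-\alpha),
\qquad
h_\infty(j-\alpha)\ll1+\frac{m^2H}{N^{1/5}}\,h_\infty^*(j-\alpha).
\]
\end{prop}

\begin{proof}
The number $h_p(j-\alpha)$ is an average, over certain $v\mid p$ and over the sectors $\Omega$ in question, of
\[
\frac1{\#\Omega}\sum_{j'\in\Omega}\log^+\frac1{|j'-\alpha|_v}
=12\log p\int_0^\infty\frac{\#\{j'\in\Omega:|j'-\alpha|_v\le p^{-12s}\}}{\#\Omega}\,ds.
\]
The integrand vanishes when $12s\log p>h_p^*(j-\alpha)$. Bound it by $1$ for $s<3/p$, and by Proposition~\ref{prop:finite} and \eqref{eq:size} otherwise. Since $\int_0^\infty\min\{1,p^{(1-s)/3}\}\,ds\ll1$, we obtain the first estimate. The second follows in the same way from \eqref{eq:archdisc} with $\varepsilon=e^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $P=P(j-\alpha)$. If $\alpha$ is a singular modulus, let $\Delta$ be its discriminant. If $\alpha=j_0$, put $\Delta=1$. In both cases $K(\alpha)$ lies in an abelian extension of $K(\sqrt\Delta)$. By Lemma~\ref{lem:galois}, the conjugates of $j$ over $K(\alpha)$ form a union of sectors of type $(N,m)$ with $m\le H^c$.

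Insert Propositions~\ref{prop:upper} and~\ref{prop:sep} into \eqref{eq:height}, and use $\sum_{p\le P}(\log p)/p\ll\log P$. This gives
\begin{equation}\label{eq:up}
h(j-\alpha)\le c\log P+(PH)^cN^{-1/5}\log(2N|\Delta|).
\end{equation}
We may assume that $N$ exceeds a large fixed power of $H$. We claim that then
\begin{equation}\label{eq:low}
\log(2N|\Delta|)\ll h(j-\alpha)+\log H.
\end{equation}
For $\alpha=j_0$ this follows from Lemma~\ref{lem:lower} and $h(j-j_0)\ge h(j)-h(j_0)-\log2$.

Let $\alpha$ be a singular modulus. Choose an absolute constant $c_3$ such that $Z=\{x\in\C:|x|>c_3\}$ satisfies $\vol(Z_1)\le1/4$. Let $v\mid\infty$. By \eqref{eq:archgeneral} and our assumption on $N$, at least half of the conjugates $j'$ of $j$ over $K(\alpha)$ have $|j'|_v\le c_3$. For these,
\[
\log^+|j'-\alpha|_v\ge\log^+|\alpha|_v-\log(1+c_3).
\]
As $\alpha$ is an algebraic integer, averaging over the complex embeddings of $K(\alpha)$ gives $h(\alpha)\le2h(j-\alpha)+c$. It follows that $h(j)\le3h(j-\alpha)+c$. Now \eqref{eq:low} follows from Lemma~\ref{lem:lower} and the effective bound $\log|\Delta|\ll h(\alpha)+1$. The latter rests on work of Colmez and of Nakkajima and Taguchi; see \cite[Section~4]{BHK}.

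Together, \eqref{eq:up} and \eqref{eq:low} give an absolute constant $c_4$ such that
\[
\bigl(1-(PH)^{c_4}N^{-1/5}\bigr)\log(2N|\Delta|)\le c_4\log(PH).
\]
So either $N^{1/5}\le2(PH)^{c_4}$ or $\log N\le2c_4\log(PH)$. In both cases $N\le(PH)^c$.
\end{proof}

\section{Arbitrary translates}\label{sec:translates}

We now fix any $\alpha\in\bar\Q$ and a finite set $S$ of primes. Implied constants may depend on $j_0$, $\alpha$ and $S$, and they remain effective. Apply Lemma~\ref{lem:galois} with $F=K(\alpha)$. It shows that each conjugacy class over $K(\alpha)$ in $\T_N(j_0)$ is a union of sectors of type $(N,m)$ with $m\ll1$. In particular, the number of classes in $\T_N(j_0)$ is bounded independently of $N$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) If $\alpha$ is a singular modulus, apply Theorem~\ref{thm:main}. If $\alpha$ is isogenous to $j_0$, apply it with $\alpha$ in place of $j_0$.

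In the last case, let $j\in\mathcal J\cap\T_N(j_0)$. For one of the two primes, say $p$, the prime-to-$p$ part $N_1$ of $N$ is at least $N^{1/2}$. Let $v\mid p$ be a place where $j_0$ and $\alpha$ are both supersingular. As in the proof of Proposition~\ref{prop:finite}, the conjugates of $j$ over $K(\alpha)$ contain a sector $\Omega'$ of type $(N_1,m_1)$ for a quotient of $E_0$, with $m_1\ll1$.

The supersingular invariants in characteristic $p$ form the class set of a maximal order, of total weight $(p-1)/24$. Split the characteristic function of the reduction of $\alpha$ as in \eqref{eq:split}. Now $f_1$ is a constant, and it is at least $1/(p-1)$. By Lemma~\ref{lem:sector}, the number of $j'\in\Omega'$ with $|j'-\alpha|_v<1$ is at least
\[
\frac{N_1}{m_1(p-1)}-cN_1^{2/3}.
\]
This number is zero, because $p$ does not divide $j-\alpha$. Hence $N\le N_1^2\ll1$.

(ii) For each place of $K(\alpha)$ above $S\cup\{\infty\}$, fix an extension to $\bar\Q$. Let $\Sigma$ be the finite set of these extensions. Let $j\in\mathcal J\cap\T_N(j_0)$. Lemma~\ref{lem:lower} and Proposition~\ref{prop:upper} give
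\[
\log N\ll1+h(j-\alpha)\ll1+N^{-1/5}\max_{p\in S\cup\{\infty\}}h_p^*(j-\alpha).
\]
If $N$ is large, there are therefore $v\in\Sigma$ and $j_N\in\T_N(j_0)$ with
\[
|j_N-\alpha|_v\le\exp(-N^{1/5}).
\]

Suppose that two large degrees $N<N'$ lead to the same $v$. Then $j_N\ne j_{N'}$ and $|j_N-j_{N'}|_v\le2\exp(-N^{1/5})$. Proposition~\ref{prop:sep} gives $N^{1/5}\ll\log N'$. For large $N$ this implies
\[
(N')^{1/6}\ge\exp(N^{1/6}).
\]
So each $v\in\Sigma$ accounts for at most $\log^*X+O(1)$ degrees $N\le X$. Each degree contributes a bounded number of conjugacy classes, and the result follows.
\end{proof}

Finiteness remains open in general when $\alpha$ is neither a singular modulus nor isogenous to $j_0$. By the last proof, it would follow from a bound $|j-\alpha|_v>\exp(-N^{1/5})$ for all $j\in\T_N(j_0)$ with $N$ large. At an infinite place this asks for a lower bound for a bilinear form in the periods of two curves. The theory of linear forms does not provide such a bound.

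\end{document}
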